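# Minimax drift estimation from discrete data in ergodic kinetic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force field of a second-order ergodic diffusion is estimated from observations taken with step $\delta$ over a time $T$. The force need not be a gradient, the friction and the noise level are unknown, and the velocities may be hidden. We find the minimax rate jointly in $T$ and $\delta$, for all steps below a constant that does not depend on $T$. There are three regimes. The first has the rate of a continuous record. In the second, the rate depends only on the number of observations and is that of a tomography problem. The third contains the case of a fixed step, and it is the only one in which observing the velocities improves the rate.

**Keywords:** discrete data; drift estimation; hypoelliptic diffusion; low-frequency observations; minimax rate; partial observation.

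## 1. Introduction

We study the kinetic diffusion model

$$
dy_t=v_t\,dt,\qquad dv_t=\big(S(y_t)-\gamma v_t\big)\,dt+\sigma\,dW_t,\qquad 0\le t\le T. \tag{1.1}
$$

Here $W$ is a standard Wiener process in $\mathbb R^d$. The periodic force field $S$, the friction $\gamma$ and the noise level $\sigma$ are unknown. This is the basic model for noisy motion with inertia, used in molecular dynamics and for randomly forced oscillators.

Put $t_j=j\delta$ and $T=N\delta$. We want to recover $S$ from the positions alone, or from the full states:

$$
\text{(P)}\quad (y_{t_j})_{0\le j\le N},\qquad\qquad \text{(F)}\quad (y_{t_j},v_{t_j})_{0\le j\le N}.
$$

For scalar elliptic diffusions, Hoffmann [15] obtained optimal rates when $\delta$ tends to zero fast enough. Galtchouk and Pergamenshchikov [10] found the sharp constant for a pointwise risk, with an unknown diffusion coefficient and $T\delta\to0$. Their question, how well a drift can be estimated when only discrete data are available, is our starting point.

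At a fixed step the problem becomes ill-posed. Gobet, Hoffmann and Reiß [12] found the rate $N^{-\beta/(2\beta+5)}$ for a scalar drift of smoothness $\beta$. Chorowski [3] estimated the volatility optimally at both high and low frequency, and Nickl [18] treated reversible multidimensional models. These works rely on a self-adjoint transition operator.

That tool is not available for (1.1). The noise is degenerate and the process is not reversible. The positions do not form a Markov chain. For a general force there is no formula for the invariant law.

Parametric estimation in such models is studied in [9, 11, 16, 19]. In the nonparametric setting, Comte, Genon-Catalot and Rozenholc [4] considered integrated diffusions. Cattiaux, León and Prieur [2] proved a central limit theorem for a drift estimator based on positions. Dexheimer and Strauch [8] obtained adaptive sup-norm bounds from a continuous record. The invariant density is estimated in [5, 6].

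These nonparametric drift estimators need a continuous record or a step tending to zero fast enough. We know of no published result that says how large the step may be, what the rate becomes beyond that point, or whether positions taken at a fixed step identify a nongradient force.

We answer these questions. Put $\nu=1$ in scheme (P) and $\nu=2/3$ in scheme (F). Over a Sobolev ball of smoothness $\beta\ge4d+8$, and uniformly in $0<\delta\le\delta_0$, the minimax $L_2$ error is of order

$$
\varphi_{T,\delta}=T^{-\frac{\beta}{2\beta+d}}+\Big(\frac{\delta}{T}\Big)^{\frac{\beta}{2\beta+d+1}}+\Big(\frac{\delta^{1+3\nu/2}}{T}\Big)^{\frac{\beta}{2\beta+d+1+\nu}}. \tag{1.2}
$$

The constant $\delta_0>0$ depends only on the class, so a fixed step is allowed.

The mechanism is a statistical form of velocity averaging [13]. A mode $e^{ik\cdot x}$ of the force averages out between two observations unless $\delta|k\cdot v|\lesssim1$. When $\delta|k|>1$, the information therefore comes from trajectories that run almost parallel to the wave fronts. When also $\delta^{3/2}|k|>1$, the random bending of these trajectories destroys part of it. Our procedure selects these trajectories, frequency by frequency.

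Sections 2 and 3 introduce the class and the procedure. Section 4 gives a stability inequality and a nonasymptotic risk bound, and Section 5 states the minimax results. The proofs are in Section 6, and the technical results are collected in the Appendix.

## 2. Functional class

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry its uniform probability $dx$. We write $\|\cdot\|$ for the norm of $L_2(\mathbb T^d)$, $\widehat S(k)$ for Fourier coefficients, and $\langle x\rangle=(1+|x|^2)^{1/2}$. For random variables, $\|\cdot\|_n$ is the $L_n$ norm.

Fix $L\ge1$ and $\beta\ge4d+8$. The class $\Theta_\beta$ consists of all $\vartheta=(S,\gamma,\sigma)$ with $S:\mathbb T^d\to\mathbb R^d$ and

$$
\sum_{k\in\mathbb Z^d}\langle k\rangle^{2\beta}|\widehat S(k)|^2\le L^2,\qquad \gamma,\sigma\in[L^{-1},L].
$$

This class is convex, and its forces are bounded in $C^{3d+8}$. We put $f_\vartheta(x,v)=S(x)-\gamma v$ and

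$$
\mathbf d^2(\vartheta,\vartheta')=\|S-S'\|^2+|\gamma-\gamma'|^2+|\sigma-\sigma'|^2 .
$$

The process $z_t=(y_t \bmod 2\pi,\,v_t)$ has a unique invariant law $\mu_\vartheta$ (Lemma A.3). Under $\mathbf E_\vartheta$ it is stationary and defined for all real $t$, with $y_0\in[0,2\pi)^d$. The positions themselves are recorded in $\mathbb R^d$. The risk of an estimator $\widetilde S$ is

$$
\mathcal R_\vartheta(\widetilde S)=\mathbf E_\vartheta\|\widetilde S-S\|^2 .
$$

The information per unit time about a mode of frequency $K$ will turn out to be of order

$$
I(K)=\frac1{(1+\delta K)\,(1+\delta^{3/2}K)^{\nu}}. \tag{2.1}
$$

Positive constants $c,C$ depend only on $d,L,\beta$ unless we say otherwise. They never depend on $T$ or $\delta$.

## 3. Estimation procedure

We describe statistics attached to time $0$. A superscript $(j)$ denotes the same statistic moved to time $t_j$. In scheme (P), set

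$$
u=\frac{y_0-y_{-\delta}}{\delta},\qquad A^+=\frac{y_{2\delta}-2y_\delta+y_0}{\delta^2},\qquad A^\circ=\frac{y_\delta-2y_0+y_{-\delta}}{\delta^2}.
$$

In scheme (F), set $u=v_0$ and $A^+=(v_\delta-v_0)/\delta$. In both schemes put $\Xi=(y_0,u)$.

Each of these three accelerations equals $\int w(s)\,dv_s$ for a probability density $w\le1/\delta$. The density is, respectively, triangular on $[0,2\delta]$, triangular on $[-\delta,\delta]$, and uniform on $[0,\delta]$. We write $w^+$ for the density of $A^+$.

Let $\kappa\ge2$ and $\delta\le\kappa^{-3}$. Call $k\in\mathbb Z^d$ *low* if $\delta|k|\le1$, and *high* otherwise. Put $A_k=A^\circ$ for high $k$ in scheme (P), and $A_k=A^+$ in all other cases. Let $w_k$ be the corresponding density.

For high $k$, define the bandwidth

$$
h_k=\begin{cases}\max\{(\delta|k|)^{-1},\ \kappa\,\delta^{1/2}\}&\text{in scheme (P)},\\[2pt] \max\{(\delta|k|)^{-1},\ \kappa\,|k|^{-1/3}\}&\text{in scheme (F)}.\end{cases} \tag{3.1}
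$$

Then $h_k\le1$. Let $\pi_k$ be the law of $\xi k/(|k|h_k)$, where $\xi$ is a standard normal variable. For low $k$, put $h_k=1$ and let $\pi_k$ be the unit mass at $0$. The velocity window is

$$
\chi_k(u)=\int e^{i\zeta\cdot u}\,\pi_k(d\zeta).
$$

For high $k$ it equals $\exp\{-(k\cdot u)^2/(2|k|^2h_k^2)\}$.

Fix a smooth even probability density $\psi$ on $\mathbb R^d$ that vanishes for $|u|\ge1/2$ and has a nonnegative characteristic function $\widehat\psi$. A convolution square will do. Define

$$
a_k=\int w_k(s)\int\widehat\psi(sk+\zeta)\,\pi_k(d\zeta)\,ds .
$$

These numbers satisfy

$$
c\,(1+\delta|k|)^{-1}\le a_k\le1. \tag{3.2}
$$

Indeed, for low $k$ we have $\widehat\psi(sk)\ge\cos1$ on the support of $w_k$. For high $k$, keep only $0\le s\le(2h_k|k|)^{-1}\le\delta/2$. There $w_k\ge1/(2\delta)$, and $\pi_k(|sk+\zeta|\le1)\ge ch_k$.

Put $m=d+6$. Let $\mathcal B$ be the set of real functions $\omega(x,u)$ on $\mathbb T^d\times\mathbb R^d$ that vanish for $|u|\ge1/2$ and satisfy $\|\omega\|_{C^{m+1}}\le C_0$. The constant $C_0$ is fixed in Appendix A.2. By the Arzelà–Ascoli theorem, $\mathcal B$ has a finite $\varepsilon$-net $\Omega\subset\mathcal B$ for the $C^m$ norm. For $\omega\in\Omega$, set

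$$
\Psi_{k,\omega}=e^{-ik\cdot y_0}\omega(\Xi),\qquad 
\Phi_{k,\omega}=\frac{A_k\,\chi_k(u)\,\Psi_{k,\omega}}{a_k},\qquad 
Q=\frac{|A^+|^2}{d\int (w^+)^2}.
$$

Let $Z_K$ be the vector formed by $Q$ and by all $\Phi_{k,\omega}$ and $\Psi_{k,\omega}$ with $|k|\le K$ and $\omega\in\Omega$. Put

$$
\mathbf M_K(\vartheta)=\mathbf E_\vartheta Z_K,\qquad \widehat{\mathbf M}_K=\frac1{N-2}\sum_{j=1}^{N-2}Z_K^{(j)} .
$$

The estimator $\vartheta_K^*=(S_K^*,\gamma_K^*,\sigma_K^*)$ is an element of $\Theta_\beta$ satisfying

$$
|\widehat{\mathbf M}_K-\mathbf M_K(\vartheta_K^*)|\le\inf_{\vartheta\in\Theta_\beta}|\widehat{\mathbf M}_K-\mathbf M_K(\vartheta)|+T^{-1/2}. \tag{3.3}
$$

For measurability, take the first such element in a sequence whose image is dense in $\mathbf M_K(\Theta_\beta)$.

**Remark 3.1.** Placing the acceleration after the regressor, as in $A^+$, is the device used for integrated diffusions in [4, 11]. In scheme (P) it uses a density that vanishes at $s=0$. The signal from high frequencies is concentrated near that point, which is why we switch to $A^\circ$.

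## 4. Nonasymptotic estimation

We first bound the stochastic error.

**Proposition 4.1.** *Let $\delta\le\kappa^{-3}$, $T\ge1$ and $K\ge1$. There is a constant $C$, depending also on $\kappa$ and $\varepsilon$, such that*

$$
\sup_{\vartheta\in\Theta_\beta}\mathbf E_\vartheta|\widehat{\mathbf M}_K-\mathbf M_K(\vartheta)|^2\le \frac{C K^d}{T\,I(K)}.
$$

The central result is that the moments determine the parameter, with a constant that is uniform in the step.

**Theorem 4.2.** *One can choose $\kappa$, $\varepsilon$ and $\delta_0\in(0,\kappa^{-3}]$, depending only on $d,L,\beta$, so that for all $\delta\le\delta_0$, $K\ge1$ and $\vartheta,\vartheta'\in\Theta_\beta$,*

$$
\mathbf d(\vartheta,\vartheta')\le C\big(|\mathbf M_K(\vartheta)-\mathbf M_K(\vartheta')|+K^{-\beta}\big).
$$

*In particular, letting $K\to\infty$, the law of four consecutive positions determines $(S,\gamma,\sigma)$ in $\Theta_\beta$.*

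From now on the procedure uses these constants. By (3.3),

$$
|\mathbf M_K(\vartheta_K^*)-\mathbf M_K(\vartheta)|\le2|\widehat{\mathbf M}_K-\mathbf M_K(\vartheta)|+T^{-1/2}.
$$

The two preceding results therefore give the following bound.

**Theorem 4.3.** *For $\delta\le\delta_0$, $T\ge1$ and $K\ge1$,*

$$
\sup_{\vartheta\in\Theta_\beta}\mathbf E_\vartheta\,\mathbf d^2(\vartheta^*_K,\vartheta)\le C\Big(K^{-2\beta}+\frac{K^d}{T\,I(K)}\Big).
$$

## 5. Minimax rates

Let $T\ge4$ and $\delta\le1$. Define $K_*\ge1$ by

$$
K_*^{2\beta+d}=T\,I(K_*). \tag{5.1}
$$

Since $1/I(K)\asymp\max\{1,\ \delta K,\ \delta^{1+3\nu/2}K^{1+\nu}\}$, we have $K_*^{-\beta}\asymp\varphi_{T,\delta}$, with $\varphi_{T,\delta}$ as in (1.2).

**Theorem 5.1.** *In both schemes, for $T\ge4$ and $\delta\le1$,*

$$
\inf_{\widetilde S}\ \sup_{\vartheta\in\Theta_\beta}\mathcal R_\vartheta(\widetilde S)\ge c\,\varphi_{T,\delta}^2 ,
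$$

*where the infimum is over all estimators. The bound remains true if $S$ is known to be a gradient and $\gamma=\sigma=1$.*

Taking $K=K_*$ in Theorem 4.3 gives the matching upper bound.

**Theorem 5.2.** *In both schemes, for $T\ge4$ and $0<\delta\le\delta_0$,*

$$
c\,\varphi^2_{T,\delta}\le\inf_{\widetilde S}\ \sup_{\vartheta\in\Theta_\beta}\mathcal R_\vartheta(\widetilde S)\le\sup_{\vartheta\in\Theta_\beta}\mathcal R_\vartheta(S^*_{K_*})\le C\,\varphi^2_{T,\delta}.
$$

With $\delta_1=T^{-1/(2\beta+d)}$ and $\delta_2=T^{-2/(6\beta+3d+1)}$, the rate $\varphi_{T,\delta}$ has the following orders.

| Step | Positions only | Positions and velocities |
|---|---|---|
| $\delta\le\delta_1$ | $T^{-\beta/(2\beta+d)}$ | the same |
| $\delta_1\le\delta\le\delta_2$ | $N^{-\beta/(2\beta+d+1)}$ | the same |
| $\delta_2\le\delta\le\delta_0$ | $(\delta^{3/2}/N)^{\beta/(2\beta+d+2)}$ | $(\delta/N)^{\beta/(2\beta+d+5/3)}$ |

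**Remark 5.1.** The classical rate $T^{-\beta/(2\beta+d)}$ is attainable if and only if $\delta=O(\delta_1)$. This allows far coarser sampling than conditions of the type $T\delta\to0$.

**Remark 5.2.** If $N$ is given and $\delta\le\delta_0$ may be chosen, the best rate is $N^{-\beta/(2\beta+d+1)}$. It is attained on the whole range

$$
N^{-1/(2\beta+d+1)}\le\delta\le N^{-2/(3(2\beta+d+1))}.
$$

The exponent is that of an inverse problem of degree $1/2$, as in planar tomography [17].

**Remark 5.3.** At a fixed step, the degree of ill-posedness is $1$ in scheme (P) and $5/6$ in scheme (F). It is $2$ in the elliptic problem of [12]. A related special role of zero velocity was found in [6] for invariant density estimation.

## 6. Proofs

### 6.1. Lower bound

Write $K=K_*$. Put $M=1$ in scheme (F), and also in scheme (P) when $\delta^{3/2}K\le1$. Otherwise put $M=\lceil1/I(K)\rceil$. Let

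$$
\tau=M\delta,\qquad \mathcal G=\sigma(y_0,v_0,y_{t_1},\dots,y_{t_M},v_\tau).
$$

Note that $\tau I(K)\le2$ and $I(K)\ge1/(4K^2)$. Let $\mathbf E_0$ refer to (1.1) with $S=0$ and $\gamma=\sigma=1$, where $v_0\sim\mathcal N(0,\mathrm{Id}/2)$ is independent of $y_0$.

**Proposition 6.1.** *If $K\le|k|\le2K$ and $e_k=k/|k|$, then for any law of $y_0$,*

$$
\mathbf E_0\Big|\mathbf E_0\Big(\int_0^\tau e^{ik\cdot y_s}\,e_k\cdot dW_s\,\Big|\,\mathcal G\Big)\Big|^2\le C\tau I(K).
$$

The proof is in Appendix A.7.

*Proof of Theorem 5.1.* Let $\mathcal K$ contain one vector from each pair $\pm k$ with $K\le|k|\le2K$, so that $|\mathcal K|\asymp K^d$. Take $\gamma=\sigma=1$ and

$$
S_\iota(x)=\alpha\sum_{k\in\mathcal K}\iota_k\,e_k\cos(k\cdot x),\qquad \iota\in\{0,1\}^{\mathcal K},\qquad \alpha=c_1K^{-\beta-d/2}.
$$

For small $c_1$ these parameters lie in $\Theta_\beta$. Each force is a gradient, $S_\iota=-\nabla B_\iota$, with invariant density proportional to $\exp(-2B_\iota(x)-|v|^2)$. Also, for small $c_1$,

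$$
\varrho:=\alpha|\mathcal K|\sqrt\tau\le Cc_1K^{1+d/2-\beta}\le I(K)\le1 .
$$

Enlarge the experiment in two ways. Continue the observations up to the first multiple of $\tau$ that is at least $T$, and reveal the velocity at all multiples of $\tau$. The data then form a Markov chain of blocks.

Let $S$ and $S'=S+G$ be neighbouring hypotheses, with $G=\pm\alpha e_k\cos(k\cdot x)$. Start a block from the invariant law of $S'$, which is an initial law allowed under $\mathbf E_0$. Put

$$
\mathcal L_S=\exp\Big(\int_0^\tau S(y_s)\cdot dW_s-\frac12\int_0^\tau|S(y_s)|^2ds\Big).
$$

For any force $F$ on the segment from $S$ to $S'$, we have $\sqrt\tau\sup|F|\le\varrho$. Hence $\|\mathcal L_F^{\pm1}-1\|_n\le C_n\varrho$ for every $n$. Differentiating along the segment gives

$$
\Big\|\mathcal L_{S'}-\mathcal L_S-\int_0^\tau G(y_s)\cdot dW_s\Big\|_4\le C\alpha\sqrt\tau\,\varrho .
$$

Let $\ell=\mathbf E_0(\mathcal L_S|\mathcal G)$ and $\ell'=\mathbf E_0(\mathcal L_{S'}|\mathcal G)$. Proposition 6.1 and Jensen's inequality yield

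$$
\|\ell'-\ell\|_2^2\le C\alpha^2\tau I(K),\qquad \|\ell'-\ell\|_4^2\le C\alpha^2\tau,\qquad \|\ell^{-1}-1\|_2\le C\varrho .
$$

The Kullback divergence is at most the $\chi^2$ divergence. The mean conditional divergence of one block is therefore at most

$$
\mathbf E_0\frac{(\ell'-\ell)^2}{\ell}\le\|\ell'-\ell\|_2^2+\|\ell'-\ell\|_4^2\,\|\ell^{-1}-1\|_2\le C\alpha^2\tau I(K).
$$

The initial laws have divergence at most $4\alpha$. By the chain rule and (5.1), the total divergence is at most

$$
4\alpha+C\alpha^2(T+\tau)I(K)\le4c_1+Cc_1^2\le\tfrac12
$$

for small $c_1$.

Assouad's lemma [20, Theorem 2.12] now shows that the maximal expected Hamming loss in estimating $\iota$ is at least $|\mathcal K|/4$. The functions $e_k\cos(k\cdot x)$ are orthogonal with squared norm $1/2$. So the maximal risk is at least $c\alpha^2|\mathcal K|\ge cK^{-2\beta}$. ∎

### 6.2. Upper bound

It remains to prove Theorem 4.2. Fix $\vartheta,\vartheta'\in\Theta_\beta$ and write

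$$
G=S-S',\qquad \Delta\gamma=\gamma-\gamma',\qquad \Delta\sigma=\sigma-\sigma',\qquad \Delta\mathbf E=\mathbf E_\vartheta-\mathbf E_{\vartheta'},
$$

$$
\mathbf d=\mathbf d(\vartheta,\vartheta'),\qquad \mathbf D=|\mathbf M_K(\vartheta)-\mathbf M_K(\vartheta')| .
$$

In the next two propositions $\delta\le\kappa^{-3}$, and $C$ does not depend on $\kappa$ or $\varepsilon$. They are proved in Appendices A.5 and A.6.

**Proposition 6.2.** *There is $\omega\in\Omega$ such that*

$$
\Big(\sum_{|k|>\kappa}\big|\Delta\mathbf E\,\Phi_{k,\omega}-\widehat G(k)\big|^2\Big)^{1/2}\le C(\kappa^{-1}+\varepsilon)\,\mathbf d .
$$

**Proposition 6.3.** *If $K\ge\kappa$, then*

$$
\max_{|k|\le\kappa}|\widehat G(k)|+|\Delta\gamma|+|\Delta\sigma|\le C\mathbf D+C\kappa(\sqrt\delta+\varepsilon)\,\mathbf d .
$$

*Proof of Theorem 4.2.* Let $K\ge\kappa$. Split the frequencies into $|k|\le\kappa$, $\kappa<|k|\le K$ and $|k|>K$. The last group contributes at most $2LK^{-\beta}$ to $\|G\|$. Hence

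$$
\mathbf d\le C\kappa^{d/2}\mathbf D+2LK^{-\beta}+C\big(\kappa^{-1}+\kappa^{1+d/2}(\sqrt\delta+\varepsilon)\big)\mathbf d .
$$

Choose $\kappa$ large, and then $\varepsilon$ and $\delta_0$ small, so that the last term is at most $\mathbf d/2$. For $K<\kappa$ the assertion holds because $\mathbf d$ is bounded. ∎

## 7. Conclusion

The function (2.1) describes, up to constants, what discrete data reveal about the force in a kinetic diffusion. It gives the largest step that preserves the classical rate, the rates beyond that step, and the cost of not seeing the velocities.

The results have limits. We obtain rates for the integrated risk, not sharp pointwise constants as in [10]. The smoothness is assumed known, and the bound $\beta\ge4d+8$ has not been optimized. The upper bound requires $\delta\le\delta_0$, and we do not prove identifiability for larger steps. We make no claim that (3.3) can be computed quickly.

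## Appendix

In Appendices A.1–A.6 we have $\delta\le1/8$.

### A.1. Shifts of the trajectory

Call a process *admissible* if it solves (1.1) on $[t_0,2]$, for some $t_0\in[-2,-3/4]$, from an arbitrary initial law. Its parameter lies in $\Theta_\beta$ and may switch to another element of $\Theta_\beta$ at time $-1$.

Variation of constants gives, for every $n\ge1$,

$$
\|v_t\|_n+\frac{\|v_t-v_s\|_n}{|t-s|^{1/2}}+\sqrt\delta\,\|A_k\|_n\le C_n\|\langle v_{t_0}\rangle\|_n . \tag{A.1}
$$

For a deterministic $C^2$ function $\eta$, put

$$
b_t=\sigma^{-1}\big(\ddot\eta_t+\gamma\dot\eta_t+S(y_t)-S(y_t+\eta_t)\big),\qquad 
\mathcal E_\eta=\exp\Big(-\int_{t_0}^2 b\cdot dW-\frac12\int_{t_0}^2|b|^2dt\Big).
$$

Then $|b|\le C\|\eta\|_{C^2}$. By Girsanov's theorem, under $\mathcal E_\eta\mathbf P$ the process $y+\eta$ solves the same equation, with its initial state moved by $(\eta_{t_0},\dot\eta_{t_0})$.

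Fix a smooth cutoff $\phi_0$ that vanishes near $t_0$ and equals $1$ on $[t_0+1/4,2]$. For $p=(p_1,p_2)\in\mathbb R^{2d}$, let $\eta_p(t)=\phi_0(t)(p_1+tp_2)$. Then

$$
\mathbf E\,H(y)=\mathbf E\,H(y+\eta_p)\,\mathcal E_{\eta_p} \tag{A.2}
$$

for every integrable functional $H$. The shift moves $\Xi$ by $p$ and leaves $A^+$ and $A^\circ$ unchanged.

The *shift derivatives* of $H$ are the derivatives of $p\mapsto H(y+\eta_p)$ at $p=0$. Let $\mathbf N_j(H)$ be the largest $L_2$ norm of those of order at most $j$, including order zero, and put $\mathbf N=\mathbf N_m$. We apply this only to functionals for which the map is $C^j$ with values in every $L_n$. Products are then estimated by the Leibniz rule and Hölder's inequality.

The next lemma is an integration by parts in the manner of Bismut [1].

**Lemma A.1.** *Let $\Lambda$ be a real functional with $\Lambda(y+\eta_p)=\Lambda(y)+\lambda\cdot p$ for a fixed $\lambda\in\mathbb R^{2d}$. Then, for $j\le3d+8$,*

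$$
|\mathbf E\,He^{i\Lambda}|\le C\,\mathbf N_j(H)\,\langle\lambda\rangle^{-j}.
$$

*Proof.* By (A.2),

$$
e^{-i\lambda\cdot p}\,\mathbf E\,He^{i\Lambda}=\mathbf E\big[H(y+\eta_p)\,\mathcal E_{\eta_p}\,e^{i\Lambda(y)}\big].
$$

The derivatives of $b$ in $p$, up to order $3d+8$, are bounded for $|p|\le1$. So the derivatives of $\mathcal E_{\eta_p}$ at $0$ are bounded in $L_2$. Differentiate the identity up to $j$ times at $p=0$ and apply the Cauchy–Schwarz inequality. ∎

For example, if $s\ge t_0+1/4$, the phase $l\cdot y_s+k\cdot y_0+\zeta\cdot u$ has $\lambda=(l+k,\,sl+\zeta)$.

**Lemma A.2.** *For $s\ge t_0+1/4$, the density of $y_s\bmod2\pi$ is bounded by $C$. In either scheme, $\Xi$ has a density $q$ on $\mathbb T^d\times\mathbb R^d$ with $\|q\|_{C^{m+1}}\le C$. If $\mathbf E|v_{t_0}|\le B$, then $q\ge c_B>0$ on $\{|u|\le1\}$.*

*Proof.* The upper bounds follow from Lemma A.1 with $H=1$ and Fourier inversion, since $3d+8=(m+1)+2d+1$.

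By (A.1) and Markov's inequality, there is a point $x_1$ in a fixed bounded set with $q(x_1)\ge c$. As $q$ is Lipschitz, the ball of small radius $r$ about $x_1$ has probability at least $cr^{2d}$.

Let $x_0\in\{|u|\le1\}$. Apply (A.2) with $p=x_1-x_0$, and then Hölder's inequality with exponents $1+1/(4d)$ and $4d+1$. This shows that the ball of radius $r$ about $x_0$ has probability at least $cr^{2d+1/2}$. Hence $q(x_0)\ge cr^{1/2}-Cr$. Now fix $r$ small. ∎

### A.2. Geometric ergodicity

Let $P_t$ be the semigroup of $z_t$. Put $V(z)=e^{|v|}$ and $|g|_V=\sup|g|/V$.

**Lemma A.3.** *There is a unique invariant law $\mu_\vartheta$, and $\mu_\vartheta(V^n)\le C_n$ for every $n$. Moreover,*

$$
|P_tg-\mu_\vartheta(g)|_V\le Ce^{-ct}|g|_V ,
$$

$$
|P_{1/4}g(z')-P_{1/4}g(z)|\le C|g|_V\,V(z)\,|z'-z|\qquad\text{for }|z'-z|\le1 .
$$

*Proof.* We have $|v_t|\le e^{-\gamma t}|v_0|+C+|\xi_t|$, where $\xi_t$ is centred Gaussian with bounded variance. Thus $P_tV^n\le C_nV^n$, and $P_1V\le V/2+B$ for a constant $B$. Lemma A.2 in scheme (F) gives $P_1(z,\cdot)\ge c\,\mu_*$ on $\{V\le5B\}$, where $\mu_*$ is the uniform law on $\{|v|\le1\}$.

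Harris' theorem, in the form proved in [14], states that these two conditions imply a unique invariant law and the first inequality at integer times. Its constants depend only on $B$ and $c$. The semigroup property extends the inequality to all $t$. Letting $t\to\infty$ in the bound for $|v_t|$ gives the moments.

For the second inequality, start from $z$. Choose $\eta$ with initial data $z'-z$, vanishing after a time $1/4$, and with $\|\eta\|_{C^2}\le C|z'-z|$. The difference equals $\mathbf E_z\,g(z_{1/4})(\mathcal E_\eta-1)$, and $\|\mathcal E_\eta-1\|_2\le C|z'-z|$. ∎

We can now fix $C_0$. Let $q$ be a density from Lemma A.2 for a process with initial law $\mu_\vartheta$, or an average of such densities. Take $C_0$ so large that $\mathcal B$ always contains $\psi/q$ and $u_1\psi/q$, together with their products with the coordinates of any $f_{\vartheta'}$. Here $u_1$ is the first coordinate of $u$.

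Let $H$ be a functional of the path on $[-\delta,2\delta]$ that is invariant under translations by $2\pi\mathbb Z^d$. Put

$$
[H]_\vartheta=\big|\mathbf E_\vartheta(H\mid z_{-3/4}=\cdot\,)\big|_V .
$$

The Markov property and Lemma A.3 give

$$
|\mathbf E_\vartheta H|\le C[H]_\vartheta,\qquad |\mathrm{Cov}(H,H^{(j)})|\le Ce^{-ct_j}\|H\|_2\,[H]_\vartheta\quad\text{for }t_j\ge1. \tag{A.3}
$$

### A.3. Dependence on the parameter

Let $\vartheta_\theta=\vartheta'+\theta(\vartheta-\vartheta')$ for $0\le\theta\le1$. Consider the process that is stationary with parameter $\vartheta$ up to time $-1$ and has parameter $\vartheta_\theta$ afterwards. It is admissible with $t_0=-2$. Denote its expectation by $\mathbf E^\theta$.

Use the same Wiener process for all $\theta$. Then $U_t=\partial_\theta y_t$ satisfies $U_{-1}=\dot U_{-1}=0$ and

$$
d\dot U_t=\big(\nabla S_\theta(y_t)U_t-\gamma_\theta\dot U_t+G(y_t)-\Delta\gamma\,v_t\big)dt+\Delta\sigma\,dW_t . \tag{A.4}
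$$

Lemma A.2 gives $\|G(y_t)\|_2\le C\|G\|$. By Gronwall's inequality, on $[-1,2]$,

$$
\|U_t\|_2+\|\dot U_t\|_2\le C\mathbf d,\qquad \|\dot U_t-\dot U_s\|_2\le C|t-s|^{1/2}\mathbf d . \tag{A.5}
$$

**Lemma A.4.** *For a functional $H$ as in (A.3),*

$$
|\Delta\mathbf E\,H-(\mathbf E^1H-\mathbf E^0H)|\le C\,\mathbf d\,[H]_{\vartheta'} .
$$

*Proof.* Let $P'_t$ be the semigroup for $\vartheta'$. Put $g=\mathbf E_{\vartheta'}(H\mid z_{-3/4}=\cdot\,)$ and $g_j=P'_{j+1/4}g$. The difference to be estimated is

$$
(\mu_\vartheta-\mu_{\vartheta'})(g_0)=\sum_{j\ge0}\mu_\vartheta\big((P_1-P_1')g_j\big)=\sum_{j\ge0}\big(\mathbf E^1g_j(z_0)-\mathbf E^0g_j(z_0)\big).
$$

By Lemma A.3, the local Lipschitz constant of $g_j$ is at most $Ce^{-cj}|g|_VV$. Differentiate in $\theta$ and use (A.5). The $j$th term is then at most $Ce^{-cj}|g|_V\mathbf d$. ∎

### A.4. Proof of Proposition 4.1

We start with two facts that will also be used in Appendix A.5. If $A_k=A^\circ$, put $\mathcal A=A^\circ$ and $b_k=\delta^{-1/2}$. Otherwise put $b_k=1$ and

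$$
\mathcal A=\int w^+(s)f(z_s)\,ds,
$$

where $f$ is the drift of the process under consideration. In the latter case $A_k-\mathcal A=\sigma\int w^+dW$ is centred given the past at time $0$. So in every case

$$
\mathbf E\,\Phi_{k,\omega}=a_k^{-1}\int\mathbf E\big[\mathcal A\,\omega(\Xi)\,e^{i\Lambda_0}\big]\pi_k(d\zeta),\qquad \Lambda_0=\zeta\cdot u-k\cdot y_0 . \tag{A.6}
$$

By (3.2), $a_k^{-1}b_k\le C\langle k\rangle$. Apply Lemma A.1 with $t_0=-3/4$ and $\lambda=(-k,\zeta)$, together with (A.1). This gives

$$
[\Phi_{k,\omega}]_\vartheta\le C\langle k\rangle^{1-m}. \tag{A.7}
$$

The variance of the empirical mean of a statistic $H$ is at most $CN^{-1}\sum_{j\ge0}|\mathrm{Cov}(H,H^{(j)})|$. By (A.3), this is at most $C/T$ whenever $\|H\|_2+[H]_\vartheta\le C$. This covers $Q$ and $\Psi_{k,\omega}$.

For low $k$, it also covers $a_k^{-1}\mathcal A\Psi_{k,\omega}$. The rest of $\sum_j\Phi^{(j)}_{k,\omega}$ is an Itô integral over $[0,T]$ with integrand bounded by $C/\delta$. After division by $N-2$, its variance is at most $C/T$.

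Now let $k$ be high, and write $\Phi=\Phi_{k,\omega}$. For $t_j\le1$, apply Lemma A.1 with

$$
H=(A_k\cdot A_k^{(j)})\,\omega(\Xi)\,\omega(\Xi^{(j)}),\qquad \lambda=(0,\ t_jk+\zeta-\zeta').
$$

Since $\mathbf N_2(H)\le C/\delta$, we obtain

$$
\big|\mathbf E_\vartheta\,\Phi\cdot\overline{\Phi^{(j)}}\big|\le\frac{C}{a_k^2\,\delta}\iint\langle t_jk+\zeta-\zeta'\rangle^{-2}\,\pi_k(d\zeta)\,\pi_k(d\zeta').
$$

Let $\mathsf n$ be the $\mathcal N(0,2)$ density. Summed over $j$, the double integrals are at most

$$
h_k\int_{\mathbb R}\langle x\rangle^{-2}\sum_{j\in\mathbb Z}\mathsf n\big(h_kx-jh_k\delta|k|\big)\,dx\le Ch_k ,
$$

because $h_k\delta|k|\ge1$.

The moments with $t_j\le1$ therefore sum to at most $CB_k$, where $B_k=\delta|k|^2h_k\ge1$. In particular $\|\Phi\|_2^2\le CB_k$. By (A.7), $[\Phi]_\vartheta\le C\delta$. So (A.3) bounds the centring terms and the remaining covariances by $CB_k$ in total.

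The variance of the empirical mean is thus at most

$$
\frac{CB_k}{N}=\frac{C\,\delta|k|\max\{1,\ \kappa(\delta^{3/2}|k|)^\nu\}}{T}\le\frac{C\kappa}{T\,I(|k|)} .
$$

Sum over $|k|\le K$ and $\omega\in\Omega$. ∎

### A.5. Proof of Proposition 6.2

Let $q_\theta$ be the density of $\Xi$ under $\mathbf E^\theta$. Put

$$
\omega^*=\psi\Big/\int_0^1q_\theta\,d\theta\ \in\mathcal B,
$$

and choose $\omega\in\Omega$ with $\|\omega-\omega^*\|_{C^m}\le\varepsilon$. Fix $|k|>\kappa$. By Lemma A.4 and (A.7),

$$
\Delta\mathbf E\,\Phi_{k,\omega}=\int_0^1\partial_\theta\mathbf E^\theta\Phi_{k,\omega}\,d\theta+O(|k|^{1-m}\mathbf d).
$$

We differentiate (A.6) pathwise. By (A.4),

$$
\partial_\theta\mathcal A=\int w_k(s)\big(\nabla S_\theta(y_s)U_s-\gamma_\theta\dot U_s+G(y_s)-\Delta\gamma\,v_s\big)ds ,
$$

with the additional term $\Delta\sigma\int w_k\,dW$ when $\mathcal A=A^\circ$. Write $U=U^0+U^G$, where $U^0$ solves (A.4) without the source $G(y_t)$. The derivative of (A.6) splits in the same way.

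**Step 1: the part due to $\Delta\gamma$ and $\Delta\sigma$.** For $t\ge-1$ the noise is a functional of the path, since

$$
\sigma_\theta(W_t-W_{-1})=v_t-v_{-1}-\int_{-1}^tf_{\vartheta_\theta}(z_r)\,dr .
$$

Its shift derivatives of orders $1,\dots,m$ are Lipschitz in $t$, with bounded constants. By Gronwall's inequality, the shift derivatives of $U^0_t$ and $\dot U^0_t$ up to order $m$ are at most $C_n\mathbf d$ in $L_n$. Those of $\int w_k\,dW$ are at most $C_n\delta^{-1/2}$.

This part of $\partial_\theta(\mathcal A\,\omega(\Xi)e^{i\Lambda_0})$ therefore has the form $He^{i\Lambda_0}$, with $\mathbf N(H)\le Cb_k(|k|+|\zeta|)\mathbf d$. By Lemma A.1, it contributes at most $C|k|^{2-m}\mathbf d$.

**Step 2: the form of the part due to $G$.** We have $U_t^G=\int_{-1}^tJ(t,s)G(y_s)\,ds$, where

$$
\partial_t^2J=\nabla S_\theta(y_t)J-\gamma_\theta\,\partial_tJ,\qquad J(s,s)=0,\qquad \partial_tJ(s,s)=\mathrm{Id}.
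$$

Extend $J$ and $\partial_tJ$ by zero for $t<s$. For $t\ge s$, Gronwall's inequality gives the deterministic bounds

$$
J=(t-s)\,\mathrm{Id}+O((t-s)^2),\qquad \partial_tJ=\mathrm{Id}+O(t-s). \tag{A.8}
$$

The shift derivatives of the remainders, up to order $m$, obey the same bounds.

Put $\widetilde J_s=(J(0,s)-J(-\delta,s))/\delta$ in scheme (P), and $\widetilde J_s=\partial_tJ(0,s)$ in scheme (F). The part of $\partial_\theta(\mathcal A\,\omega(\Xi)e^{i\Lambda_0})$ due to $G$ is

$$
e^{i\Lambda_0}\Big(\omega(\Xi)\int w_k(s)G(y_s)\,ds+\int_{-1}^{2\delta}H_{s,\zeta}\,G(y_s)\,ds\Big). \tag{A.9}
$$

Here, with gradients, $k$ and $\zeta$ read as row vectors,

$$
\begin{aligned}
H_{s,\zeta}={}&\omega\int w_k(t)\big(\nabla S_\theta(y_t)J(t,s)-\gamma_\theta\,\partial_tJ(t,s)\big)dt\\
&+\mathcal A\Big(\nabla_x\omega\,J(0,s)+\nabla_u\omega\,\widetilde J_s+i\omega\big(\zeta\widetilde J_s-kJ(0,s)\big)\Big).
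\end{aligned}
$$

Expand $G$ in its absolutely convergent Fourier series, and consider the coefficient of $\widehat G(l)$. Put $\rho=\langle sk+\zeta\rangle$.

All phases below have $\lambda=(l-k,\ sk+\zeta+r\,s(l-k))$, with $0\le r\le1$ and $|s|\le1$. Since $m=d+6$, Lemma A.1 gives for such phases

$$
|\mathbf E^\theta He^{i\Lambda}|\le C\,\mathbf N(H)\,\langle l-k\rangle^{-d-2}\rho^{-4}. \tag{A.10}
$$

We will also use

$$
|sk|\le2\rho\langle\zeta\rangle,\qquad \iint\langle\zeta\rangle^n\rho^{-2}\,ds\,\pi_k(d\zeta)\le\frac{C}{h_k^n\,|k|}\quad(0\le n\le2). \tag{A.11}
$$

**Step 3: the second term of (A.9).** By (A.8), $\mathbf N(H_{s,\zeta})\le Cb_k\,\rho\langle\zeta\rangle$. After integration and division by $a_k$, the coefficient of $\widehat G(l)$ is at most

$$
C\langle l-k\rangle^{-d-2}\,\frac{b_k}{a_kh_k|k|}.
$$

For low $k$, the fraction is at most $C/|k|\le C/\kappa$. For high $k$ in scheme (P), it is at most $C\sqrt\delta/h_k\le C/\kappa$.

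For high $k$ in scheme (F), we need a cancellation. For $s<0$, (A.8) gives

$$
\zeta\widetilde J_s-kJ(0,s)=\zeta+sk+O(|s||\zeta|+s^2|k|),
$$

and the left side vanishes for $s>0$. Hence $\mathbf N(H_{s,\zeta})\le C\rho^2(1+\langle\zeta\rangle^2/|k|)$. The fraction above is then replaced by

$$
C\delta\,(1+h_k^{-2}|k|^{-1})\le C\delta\le C/\kappa .
$$

**Step 4: the first term of (A.9).** Put $Y_s=y_s-y_0-su$, which is unchanged by shifts. For $s$ in the support of $w_k$, (A.1) gives $\|Y_s\|_2\le C|s|\sqrt\delta$ in scheme (P) and $\|Y_s\|_2\le C|s|^{3/2}$ in scheme (F).

The phase $\Lambda_0+l\cdot y_s$ is the value at $r=1$ of

$$
\Lambda^{r}=(l-k)\cdot y_0+(sk+\zeta)\cdot u+r\big(s(l-k)\cdot u+l\cdot Y_s\big).
$$

We replace it by its value at $r=0$. The derivative of $\omega(\Xi)e^{i\Lambda^r}$ in $r$ is $He^{i\Lambda^r}$, with

$$
\mathbf N(H)\le C\langle l-k\rangle\big(\delta+|k|\,\|Y_s\|_2\big).
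$$

Use (A.10), with $\int w_k=1$ for low $k$, and with $w_k\le1/\delta$ and (A.11) for high $k$. The error is at most $C\langle l-k\rangle^{-d-1}$ times

- $\sqrt\delta$, for low $k$;
- $\delta+\sqrt\delta/h_k$, for high $k$ in scheme (P);
- $\delta+|k|^{-1/2}h_k^{-3/2}$, for high $k$ in scheme (F).

By (3.1), each of these is at most $C/\kappa$.

Next replace $\omega$ by $\omega^*$. The same estimates bound this error by $C\varepsilon\langle l-k\rangle^{-d-1}$. After integration in $\theta$, what remains is

$$
a_k^{-1}\int w_k(s)\int\Big(\iint\psi(u)\,e^{i(l-k)\cdot x+i(sk+\zeta)\cdot u}\,dx\,du\Big)\pi_k(d\zeta)\,ds=\mathbf 1_{\{l=k\}} .
$$

Collecting the four steps, we have shown that

$$
\big|\Delta\mathbf E\,\Phi_{k,\omega}-\widehat G(k)\big|\le C(\kappa^{-1}+\varepsilon)\sum_l\langle l-k\rangle^{-d-1}|\widehat G(l)|+C|k|^{2-m}\mathbf d .
$$

Take the $\ell_2$ norm over $|k|>\kappa$, and apply Young's inequality to the convolution. ∎

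### A.6. Proof of Proposition 6.3

Let $q_\vartheta$ be the density of $\mu_\vartheta$. Let $\omega^*$ be either $\psi/q_\vartheta$ or $u_1\psi/q_\vartheta$, and choose $\omega\in\Omega$ within $\varepsilon$ of it.

Let $|k|\le\kappa$, so that $k$ is low. Put $\phi(x,u)=e^{-ik\cdot x}\omega(x,u)$, and note that $\|\phi\|_{C^1}\le C\kappa$. By (A.6),

$$
a_k\,\Delta\mathbf E\,\Phi_{k,\omega}=\int w^+(s)\Big(\mathbf E_\vartheta\big[\phi(\Xi)(G(y_s)-\Delta\gamma\,v_s)\big]+\Delta\mathbf E\big[\phi(\Xi)f_{\vartheta'}(z_s)\big]\Big)ds .
$$

In the first expectation, replace $\Xi$ by $z_s$ and then $\omega$ by $\omega^*$. By (A.1) and stationarity, it equals

$$
\mu_\vartheta\big(e^{-ik\cdot x}\omega^*\,(G-\Delta\gamma\,v)\big)+O\big(\kappa(\sqrt\delta+\varepsilon)\mathbf d\big). \tag{A.12}
$$

For the second term, consider $H=\phi(\Xi)\big(f_{\vartheta'}(z_s)-f_{\vartheta'}(\Xi)\big)$. By (A.1), $[H]_{\vartheta'}\le C\sqrt\delta$. By (A.1) and (A.5),

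$$
\|z_s-\Xi\|_2\le C\sqrt\delta,\qquad \|\partial_\theta\Xi\|_2\le C\mathbf d,\qquad \|\partial_\theta(z_s-\Xi)\|_2\le C\sqrt\delta\,\mathbf d .
$$

Hence $\mathbf E^\theta|\partial_\theta H|\le C\kappa\sqrt\delta\,\mathbf d$. Lemma A.4 gives $|\Delta\mathbf E\,H|\le C\kappa\sqrt\delta\,\mathbf d$.

Each coordinate of $\omega f_{\vartheta'}$ lies within $C\varepsilon$, in $C^1$, of some $\omega'\in\Omega$. By Lemma A.4 and (A.5), replacing it by $\omega'$ costs at most $C\kappa\varepsilon\mathbf d$. Finally, $|\Delta\mathbf E\,\Psi_{k,\omega'}|\le\mathbf D$.

It follows that the leading term of (A.12) is at most $C\mathbf D+C\kappa(\sqrt\delta+\varepsilon)\mathbf d$ in absolute value. For the first choice of $\omega^*$, this term is $\widehat G(k)$, because $\psi$ is even. For the second choice and $k=0$, its first coordinate is $-\Delta\gamma\int u_1^2\psi(u)\,du$.

It remains to bound $\Delta\sigma$. With $\mathcal A=\int w^+(s)f_{\vartheta_\theta}(z_s)\,ds$, we have

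$$
\mathbf E^\theta Q=\sigma_\theta^2+\frac{\mathbf E^\theta\big(2\sigma_\theta\,\mathcal A\cdot\int w^+dW+|\mathcal A|^2\big)}{d\int(w^+)^2},\qquad \int(w^+)^2\asymp\frac1\delta .
$$

Since $\|\mathcal A\|_2\le C$ and $\|\partial_\theta\mathcal A\|_2\le C\mathbf d$, the fraction has derivative $O(\sqrt\delta\,\mathbf d)$ in $\theta$. The same expansion, conditional on $z_{-3/4}$, gives $[Q-\sigma'^2]_{\vartheta'}\le C\sqrt\delta$. Lemma A.4 now yields

$$
|\sigma^2-\sigma'^2|\le\mathbf D+C\sqrt\delta\,\mathbf d ,
$$

which completes the proof because $\sigma+\sigma'\ge2/L$. ∎

### A.7. Proof of Proposition 6.1

The factor $e^{ik\cdot y_0}$ is $\mathcal G$-measurable and has modulus one. The coordinates orthogonal to $k$ evolve independently of the coordinate along $k$. We may therefore take $d=1$ and $y_0=0$, with frequency $\lambda=|k|$.

Write $W(g)=\int_0^\tau g\,dW$. Then

$$
y_s=(1-e^{-s})v_0+W(g_s),\qquad g_s(r)=(1-e^{r-s})\mathbf 1_{\{r<s\}} .
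$$

The $\sigma$-field $\mathcal G$ is generated by $v_0$ and the variables $W(g)$, $g\in\mathcal S$, where $\mathcal S$ is spanned by $g_{t_1},\dots,g_{t_M}$ and $e^r$. Counting dimensions shows that $\mathcal S$ is the space of continuous functions that belong to $\mathrm{span}(1,e^r)$ on each grid interval.

Let $\Pi$ be the orthogonal projection onto $\mathcal S$ in $L_2[0,\tau]$. Its kernel satisfies

$$
|\Pi(s,t)|\le C\delta^{-1}e^{-c|s-t|/\delta}. \tag{A.13}
$$

To see this, use the nodal basis of $\mathcal S$, whose elements are nonnegative and sum to one. Its Gram matrix is $\delta\Gamma$, where $\Gamma$ is tridiagonal with spectrum in a fixed interval $[c,C]$. The $n$th term of $\Gamma^{-1}=C^{-1}\sum_n(\mathrm{Id}-\Gamma/C)^n$ has bandwidth $n$ and geometrically small norm. This is the classical decay of inverses of band matrices [7].

**Step 1: an exact formula.** Put $\bar y_s=\mathbf E_0(y_s|\mathcal G)$ and $\Sigma_s=\int(g_s-\Pi g_s)^2$. If $g$ is supported to the right of $s$, then $\int gg_s=0$, and Gaussian conditioning gives

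$$
\mathbf E_0\big(e^{i\lambda y_s}W(g)\,\big|\,\mathcal G\big)=e^{i\lambda\bar y_s-\lambda^2\Sigma_s/2}\Big(W(\Pi g)-i\lambda\int g\,\Pi g_s\Big).
$$

Pass to the limit in Riemann sums. For an interval $B\subset[0,\tau]$, this gives

$$
\mathbf E_0\Big(\int_Be^{i\lambda y_s}dW_s\,\Big|\,\mathcal G\Big)=\int_Be^{i\lambda\bar y_s-\lambda^2\Sigma_s/2}\big(W(\Pi(s,\cdot))-i\lambda\,\Pi g_s(s)\big)\,ds .
$$

For centred jointly Gaussian variables, the weight $e^{iX}$ multiplies an expectation by $e^{-\mathrm{Var}X/2}$ and shifts each variable $Y$ by $i\,\mathrm{Cov}(X,Y)$. Apply this with $X=\lambda(\bar y_s-\bar y_t)$. The second absolute moment of the last display equals

$$
\iint_{B\times B}e^{-\lambda^2D(s,t)/2}\big(\Pi(s,t)+\lambda^2\,\Pi g_s(t)\,\Pi g_t(s)\big)\,ds\,dt, \tag{A.14}
$$

where $D(s,t)=\mathrm{Var}(\bar y_s-\bar y_t)+\Sigma_s+\Sigma_t$.

We need two lower bounds. Put $r_{s,t}=\min(|s-t|,1)$. First,

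$$
2D(s,t)\ge\mathrm{Var}(y_s-y_t)=|s-t|-1+e^{-|s-t|}\ge c\,r_{s,t}^2 .
$$

Second, let $\eta\in H^2[0,\tau]$ vanish on the grid, with $\dot\eta(0)=\dot\eta(\tau)=0$. Then $\ddot\eta+\dot\eta$ is orthogonal to $\mathcal S$, and its scalar product with $g_s$ is $\eta(s)$. Hence

$$
\Sigma_s\ge\eta(s)^2\Big/\int(\ddot\eta+\dot\eta)^2 . \tag{A.15}
$$

Below, $\ell_s$ denotes the distance from $s$ to the grid.

**Step 2: the case $M=1$.** Take $B=[0,\delta]$. A smooth bump of width $\ell_s$ centred at $s$ in (A.15) gives $\Sigma_s\ge c\ell_s^3$.

The function $g_s$ is within $C\ell_s^2$, in $L_1$, of an element of $\mathcal S$. This element is $0$ if $s\le\delta/2$, and $1-e^{r-s}$ otherwise. By (A.13),

$$
|\Pi g_s(t)|\le C\big(|s-t|+\ell_s^2/\delta\big).
$$

The bracket in (A.14) is therefore at most $C\delta^{-1}(1+\lambda^2D)$. So (A.14) is at most

$$
\frac C\delta\iint e^{-c\lambda^2(|s-t|^2+\ell_s^3)}\,ds\,dt\le\frac C\delta\min(\delta,\lambda^{-1})\min(\delta,\lambda^{-2/3}).
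$$

This is at most $C\delta I(K)$ in scheme (F). The same holds in scheme (P) when $\delta^{3/2}K\le1$.

**Step 3: the case $M>1$.** Here we are in scheme (P) with $\delta^{3/2}K>1$. By the Itô isometry, the first and last grid intervals together have second moment at most $2\delta\le2\tau I(K)$. So it suffices to take $B=[\delta,\tau-\delta]$.

For $s\in B$, let $t_j$ be the nearest grid point. Use in (A.15) the function

$$
\eta(r)=(r-t_j)\big(1-(r-t_j)^2/\delta^2\big)_+^2 .
$$

It gives $\Sigma_s\ge c\,\delta\ell_s^2$.

The difference between $g_s$ and its nodal interpolant is supported in the grid interval containing $s$, and is bounded by $C\ell_s$. By (A.13),

$$
|\Pi g_s(t)-g_s(t)|\le C\ell_s\,e^{-c|s-t|/\delta}.
$$

We also have $g_s(t)g_t(s)=0$ and $|g_s(t)|\le r_{s,t}$. Therefore

$$
|\Pi g_s(t)\,\Pi g_t(s)|\le C\big(r_{s,t}^2+\ell_s^2+\ell_t^2\big)e^{-c|s-t|/\delta}\le C\delta^{-1}D(s,t)\,e^{-c|s-t|/\delta}.
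$$

Consequently (A.14) is at most

$$
\frac C\delta\iint e^{-c|s-t|/\delta}\,e^{-c\lambda^2(r_{s,t}^2+\delta\ell_s^2)}\,dt\,ds\le\frac C\delta\cdot\frac1\lambda\cdot\frac{M}{\lambda\sqrt\delta}=\frac{C\tau}{\delta^{5/2}\lambda^2}\le C\tau I(K). \qquad ∎
$$

## References

[1] Bismut, J.-M. (1981). Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions. *Z. Wahrsch. Verw. Gebiete* **56** 469–505.

[2] Cattiaux, P., León, J.R. and Prieur, C. (2014). Estimation for stochastic damping Hamiltonian systems under partial observation. II. Drift term. *ALEA* **11** 359–384.

[3] Chorowski, J. (2018). Nonparametric volatility estimation in scalar diffusions: optimality across observation frequencies. *Bernoulli* **24** 2934–2990.

[4] Comte, F., Genon-Catalot, V. and Rozenholc, Y. (2009). Nonparametric adaptive estimation for integrated diffusions. *Stochastic Process. Appl.* **119** 811–834.

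[5] Comte, F., Prieur, C. and Samson, A. (2017). Adaptive estimation for stochastic damping Hamiltonian systems under partial observation. *Stochastic Process. Appl.* **127** 3689–3718.

[6] Delattre, S., Gloter, A. and Yoshida, N. (2022). Rate of estimation for the stationary distribution of stochastic damping Hamiltonian systems with continuous observations. *Ann. Inst. Henri Poincaré Probab. Stat.* **58** 1998–2028.

[7] Demko, S., Moss, W.F. and Smith, P.W. (1984). Decay rates for inverses of band matrices. *Math. Comp.* **43** 491–499.

[8] Dexheimer, N. and Strauch, C. (2022). Estimating the characteristics of stochastic damping Hamiltonian systems from continuous observations. arXiv:2109.13190.

[9] Ditlevsen, S. and Samson, A. (2019). Hypoelliptic diffusions: filtering and inference from complete and partial observations. *J. R. Stat. Soc. Ser. B* **81** 361–384.

[10] Galtchouk, L.I. and Pergamenshchikov, S.M. (2015). Efficient pointwise estimation based on discrete data in ergodic nonparametric diffusions. *Bernoulli* **21** 2569–2594.

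[11] Gloter, A. (2006). Parameter estimation for a discretely observed integrated diffusion process. *Scand. J. Stat.* **33** 83–104.

[12] Gobet, E., Hoffmann, M. and Reiß, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* **32** 2223–2253.

[13] Golse, F., Lions, P.-L., Perthame, B. and Sentis, R. (1988). Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* **76** 110–125.

[14] Hairer, M. and Mattingly, J.C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*, 109–117. Birkhäuser.

[15] Hoffmann, M. (1999). Adaptive estimation in diffusion processes. *Stochastic Process. Appl.* **79** 135–163.

[16] Iguchi, Y. and Beskos, A. (2023). Parameter inference for hypo-elliptic diffusions under a weak design condition. arXiv:2312.04444.

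[17] Johnstone, I.M. and Silverman, B.W. (1990). Speed of estimation in positron emission tomography and related inverse problems. *Ann. Statist.* **18** 251–280.

[18] Nickl, R. (2024). Consistent inference for diffusions from low frequency measurements. *Ann. Statist.* **52** 519–549.

[19] Pokern, Y., Stuart, A.M. and Wiberg, P. (2009). Parameter estimation for partially observed hypoelliptic diffusions. *J. R. Stat. Soc. Ser. B* **71** 49–73.

[20] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. Springer.
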